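# Finite sample change point identification at the sample size of two-sample testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sample tests are the usual building block for detecting change points, while the accuracy of locating them has been worked out one model at a time. For independent observations in an arbitrary sample space, we prove that the two problems are equivalent. Consider changes that are $\Delta$ apart in a sequence of length $n$. In every dominated model, they can be located to within $\eta\Delta$ if and only if the laws on their two sides can be separated by a two-sample test with $\Delta$ observations from each, at a level $e^{-K}$ with $K$ of order $1/\eta+\log(n/\Delta)$. The two sample sizes agree up to a factor $1\pm\varepsilon$, and $\varepsilon$ enters only through the constants in $K$. In particular, for changes whose spacing is proportional to $n$, consistent testing and consistent localization have the same threshold, including its constant.

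The proof turns any two-sample $p$-value into a segmentation procedure. The procedure reports simultaneous confidence intervals that are valid for every sequence of independent observations, and its location error is of order $\Delta/\log(1/p\text{-value})$. For high-dimensional mean vectors with arbitrary cross-sectional dependence, we obtain the optimal signal condition and a dimension-free location error under two moments, and the exact threshold constant for sub-Gaussian noise.

## 1. Introduction

This paper asks how accurately change points can be located, and how that accuracy is tied to the evidence that a change exists. Let $X_1,\dots,X_n$ be independent observations in a measurable space $\mathcal X$. An index $m\in\{1,\dots,n-1\}$ is a *change point* if the law $P$ of $X_m$ differs from the law $Q$ of $X_{m+1}$. Its *spacing* is its distance to the nearest other change point or to $\{0,n\}$. The number $\nu$ of change points is unknown. The leading example is the mean-shift model in $\mathbb R^p$,
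$$X_i=\mu+\sum_{l=1}^{\nu}\delta^{(l)}\mathbf 1(i>m_l)+\xi_i,\qquad i=1,\dots,n,\tag{1}$$
where the $\xi_i$ are i.i.d. and their coordinates may be dependent.

Yu and Chen (2021) studied two questions in model (1): is there a change, and where is it? They answer the first with a bootstrap test based on the $\ell^\infty$-norm of the cumulative sum (CUSUM) statistic. They answer the second by maximizing that statistic inside a binary segmentation. Their result for multiple change points asks for spacings $\Delta\ge n^\Theta$ with $\Theta>3/4$. Its error bound is of order $n^2\log^4(np)/(\Delta^2\underline\delta^2)$, where $\underline\delta$ is the smallest nonzero coordinate of the jumps.

As in most of the literature, the two questions receive separate analyses, each specific to the statistic and the model. There is a reason to expect this. A test can succeed when $P$ and $Q$ are far from estimable, whereas locating a change requires assigning short runs of observations to $P$ or to $Q$. We show that, nevertheless, a test always contains the information needed to locate the change, and that no procedure can do better than the best test allows.

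### 1.1. Our contributions

We first construct a segmentation procedure from an arbitrary two-sample $p$-value. Its confidence intervals are simultaneously valid in finite samples, with no assumption beyond independence (Theorem 3.1). Suppose that slightly fewer than $\Delta$ observations on each side of a change typically give a $p$-value below $e^{-K}$, where $K\gtrsim\log(n/\Delta)$. Then the change is found, and its location error is $O_{\mathbb P}(\Delta/K)$ (Theorem 3.2). The procedure does not know $\Delta$, $K$ or $\nu$, and the guarantee is unaffected by other changes outside the two adjacent segments.

Our main theorem is that this construction is optimal in every dominated model (Theorem 3.3). The smallest spacing that permits relative accuracy $\eta$ equals, up to a factor $1\pm\varepsilon$, the sample complexity of two-sample testing at a level $e^{-K}$ with $K\asymp1/\eta+\log(n/\Delta)$. Upper and lower bounds for testing therefore transfer to multiple change point identification, and sharp thresholds transfer with their constants.

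In model (1), we obtain the error $O_{\mathbb P}(|\delta|_\infty^{-2})$ under the condition $\Delta|\delta|_\infty^2\gtrsim\log(pn/\Delta)$. This needs only bounded variances and $|\delta|_\infty\lesssim1$, allows any cross-sectional dependence, and is attained in polynomial time. Both the condition and the rate are optimal. For sub-Gaussian noise we also identify the threshold constant (Theorem 3.6).

### 1.2. Literature review

The calibration problem of Yu and Chen (2021) is now well understood, since nearly root-$n$ Gaussian approximations hold without covariance restrictions (Lopes and Masini, 2026; Chernozhukov et al., 2026). Detection boundaries for sparse mean changes are given by Enikeeva and Harchaoui (2019) and Liu et al. (2021). Localization rates are known in particular models. They include the univariate mean (Verzelen et al., 2023), high-dimensional means (Wang and Samworth, 2018; Wang and Shao, 2023) and nonparametric models with one change (Dümbgen, 1991).

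The closest work is Pilliat et al. (2023), who turn any family of local tests into a multiple change point estimator. It locates a change to the scale of the window that detects it. Our error is smaller than the spacing by the factor $K$, and we prove a converse for every dominated model. For two *known* laws, Canonne et al. (2019) reduce localization to testing. Gerber and Polyanskiy (2024) and Gerber et al. (2023) determine, for several specific classes, how many observations are needed to assign a third sample to one of two unknown laws. Our converse uses that problem as an intermediate step, together with the classifier-accuracy tests they discuss.

Several ingredients of our construction come from elsewhere. Confidence statements from multiscale tests appear in Frick et al. (2014), Fryzlewicz (2024) and Jang and Walther (2024), and conformal ones in Dandapanthula and Ramdas (2025) and Hore and Ramdas (2026). We keep the narrowest significant windows, as in Baranowski et al. (2019). Learning a one-dimensional summary before locating a change is the idea of Wang and Samworth (2018) and Londschien et al. (2023). Our confirmation step is a betting test in the sense of Shekhar and Ramdas (2024). The passage from a test to a predictor is a logarithmic version of the hybrid argument of Yao (1982). To make it hold with high probability we adapt the forward and reverse martingale argument of Aden-Ali et al. (2023).

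### 1.3. Organization

Section 2 describes the procedure and Section 3 states the results. The Supplementary Material (SM) contains a comparison with binary segmentation and all proofs. The paper is theoretical and has no numerical study.

### 1.4. Notation

We write $(a,a']$ for the integers $a+1,\dots,a'$. This interval has length $a'-a$, and it *covers* $m$ if $a<m<a'$. We write $Pg=\int g\,dP$, $P^r$ for the product measure, and $[t]=\{1,\dots,t\}$. The letters $c,C$ denote positive universal constants that may change from line to line. Throughout, $\alpha\in(0,1)$, $\varepsilon\in(0,1/2]$ and $b=\lceil9/\varepsilon\rceil\ge18$.

## 2. Methodology

### 2.1. Scores and their gain

A *score* is a measurable function $g:\mathcal X\to[-1/256,1/256]$. Let $h_a(y)=y-ay^2$. For independent $U\sim P$ and $V\sim Q$, the *gain* of $g$ is
$$\Gamma_a(g)=\mathbb E\,h_a\{g(U)-g(V)\}.$$
It is nonincreasing in $a$. If $\Gamma_8(g)\ge q>0$, then the mean of $g$ drops by at least $q$ from $P$ to $Q$, and both variances are smaller than that drop. About $1/q$ observations then suffice to tell $P$ from $Q$. A *learner* is a possibly randomized rule that maps two samples of equal size to a score.

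### 2.2. Learning a score from a two-sample test

For each $r$, let $\mathsf p_r:\mathcal X^r\times\mathcal X^r\to(0,1]$ be measurable. We call $\mathsf p_r$ *valid for* a law $R$ if $R^{2r}(\mathsf p_r\le t)\le t$ for all $t>0$. Permutation $p$-values are valid for every $R$.

The learner receives samples $U_1,\dots,U_M$ and $V_1,\dots,V_M$ with $M=bk$. Put $r=(b-2)k$ and $N=2r+k$. A labelled point is a pair $z_i=(x_i,\ell_i)\in\mathcal X\times\{\pm1\}$. For $N$ labelled points, let $e$ be the value of $\mathsf p_r^{-1/2}$ at the first $r$ points labelled $+1$ and the first $r$ labelled $-1$. Set $e=1$ if either label occurs fewer than $r$ times.

For $z=(z_1,\dots,z_t)$ with $t>N$, let $e_t(z)$ be the average of $e$ over all ordered $N$-tuples of distinct indices. For $S\subset[t]$, let $A_z(S)$ be the average of $e_t$ over all relabellings of the points outside $S$. For $i\notin S$, let $A_z^\pm(S,i)$ be the value of $A_z(S\cup\{i\})$ when $\ell_i$ is set to $\pm1$. Define
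$$G_t(x_i;z_{-i})=\mathbb E\left[\frac{A_z^+(S_i,i)-A_z^-(S_i,i)}{A_z^+(S_i,i)+A_z^-(S_i,i)}\right]\in[-1,1],\tag{2}$$
where $S_i$ is the set of predecessors of $i$ in a uniformly random ordering of $[t]$. The right side does not involve $\ell_i$. Since $e_t$ is symmetric, $G_t$ is the same function for every $i$ and is symmetric in the other points $z_{-i}$.

Now draw independent fair signs $L_1,\dots,L_{N+k}$. Let $Z_t$ consist of the label $L_t$ and the next unused $U_i$ if $L_t=1$, or the next unused $V_i$ if $L_t=-1$. If either sample runs out, return $g=0$. Otherwise return
$$g(x)=\frac1{256k}\sum_{t=N+1}^{N+k}G_t(x;Z_1,\dots,Z_{t-1}).\tag{3}$$

### 2.3. Score-assisted segmentation for multiple change points

Cut the sequence into $T=\lfloor n/b\rfloor$ blocks, block $i$ being $(b(i-1),bi]$. The first $b-3$ observations of each block are used for training. The other three form the folds $Y_i^{(a)}=X_{bi-3+a}$, $a=1,2,3$. For a score $g$, put
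$$D^{(a)}_{s,j}(g)=g(Y^{(a)}_{s-j+1})-g(Y^{(a)}_{s+j}).$$

The *scales* are $d_1=1$ and $d_{j+1}=\lceil(1+1/b)d_j\rceil$. A *window* is a pair $v=(s,d)$, where $d$ is a scale and $s$ is a multiple of $d$ with $(b+1)d\le s\le T-(b+1)d$. Its *core* is $(b(s-2d),b(s+2d)]$ and its *span* is $(b(s-3d),b(s+3d)]$. For windows $v=(s,d)$ and $w$, set
$$\omega_v=(d/T)^2,\qquad\lambda(v,w)=\log\frac{2}{\alpha\,\omega_v\omega_w}.$$

**Algorithm 1.** Ties are broken by a fixed rule.

1. *Train.* For each window $w=(s,d)$, obtain a score $g_w$ by applying the learner to the training observations in the blocks $(s-(b+1)d,s-d]$ and $(s+d,s+(b+1)d]$. Each sample has size $M=b(b-3)d$.

2. *Detect.* Call $v=(s,d)$ significant if, for some $w$,
$$S(v,w):=\sum_{d<j\le2d}h_6\{D^{(1)}_{s,j}(g_w)\}\ge4\lambda(v,w).$$
Go through the significant windows in order of increasing scale. Keep a window if its span is disjoint from the spans already kept. Let $\hat\nu$ be the number kept, and apply Steps 3–5 to each kept $v=(s,d)$.

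3. *Select.* Let $\hat g=g_{\hat w}$, where $\hat w$ maximizes $S'(v,w)-\lambda(v,w)$ and
$$S'(v,w)=\sum_{2d<j\le3d}h_4\{D^{(1)}_{s,j}(g_w)\}.$$

4. *Locate.* Let $\bar c$ be the average of $\hat g(Y_i^{(2)})$ over $i\in(s-3d,s-2d]\cup(s+2d,s+3d]$. Let $\hat\tau$ maximize $\sum_{s-2d<i\le t}\{\hat g(Y^{(2)}_i)-\bar c\}$ over $s-2d\le t\le s+2d$. The estimate is $\hat m=b\hat\tau$.

5. *Confirm.* Let $\hat t$ be the first $t\le d$ with $\sum_{j\le t}h_1\{D^{(3)}_{\hat\tau,j}(\hat g)\}\ge\log(2\hat\nu/\alpha)$. Report $\hat m$ with the interval $(b(\hat\tau-\hat t),b(\hat\tau+\hat t)]$. If there is no such $t$, report $\hat m$ with the core of $v$.

**Remark 1 (Comments on computation).** Given the scores, Steps 2–5 take polynomial time. The learner (3) takes exponential time in general, so the equivalence below is statistical. We do not claim that every efficient test yields an efficient estimator. Theorem 3.6(i) uses an efficient learner for model (1). ∎

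## 3. Theoretical results

### 3.1. Validity of the confidence intervals

A *segmentation procedure* reports disjoint intervals, each with a point estimate. It is *honest at level $\alpha$* if, for every sequence of independent observations, all reported intervals cover a change point with probability at least $1-\alpha$.

**Theorem 3.1 (Main result I: simultaneous validity).** *For every learner, Algorithm 1 is honest at level $\alpha$. In particular, $\mathbb P(\hat\nu>\nu)\le\alpha$.*

### 3.2. Rate of convergence of the location estimators

**Theorem 3.2 (Main result II: location error from a $p$-value).** *Run Algorithm 1 with the learner (3), and let $\mathcal M$ be a set of change points. For each $m\in\mathcal M$, with laws $(P,Q)$, let $\Delta_m$ be a positive integer not exceeding its spacing, and let*
$$K_m\ge C\varepsilon^{-3}\log\frac n{\alpha\Delta_m}.\tag{4}$$
*Suppose that for every integer $r\in[(1-\varepsilon)\Delta_m,\Delta_m]$, the $p$-value $\mathsf p_r$ is valid for $(P+Q)/2$ and*
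$$(P^r\otimes Q^r)(\mathsf p_r\le e^{-K_m})\ge1-\beta.$$
*Then, for $x\ge1$, the following holds with probability at least $1-2\alpha-|\mathcal M|(2\beta+5e^{-x})$. Every reported interval covers a change point, and each $m\in\mathcal M$ is covered by a reported interval $I\subset(m-\Delta_m,m+\Delta_m]$ with*
$$|\hat m-m|\le\frac{Cx\,\Delta_m}{\varepsilon K_m},\qquad|I|\le\frac{C\{x+\log(2\nu/\alpha)\}\Delta_m}{\varepsilon K_m}.\tag{5}$$

If $\mathcal M$ contains all change points, then $\hat\nu=\nu$ on this event.

**Remark 2 (Adaptation to several tests).** Let $\mathsf p_r^{(j)}$ be valid $p$-values and let $w_j>0$ sum to one. For finitely many $j$, the minimum of $1$ and the ratios $\mathsf p_r^{(j)}/w_j$ is again valid. One run of Algorithm 1 therefore competes with all of these tests, separately at each change point, at the cost of $\log(1/w_j)$ in $K_m$. ∎

### 3.3. Equivalence of identification and testing

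A *model* $\mathcal C$ is any set of pairs $(P,Q)$ of distinct laws on $\mathcal X$. It is *dominated* if all of these laws have densities with respect to one $\sigma$-finite measure.

Let $\mathcal N(K,\beta)$ be the smallest $r$ for which some randomized test on two samples of size $r$ has these two properties:

- it rejects with probability at most $e^{-K}$ whenever the samples have a common law;
- it rejects with probability at least $1-\beta$ under every $(P,Q)\in\mathcal C$.

We call $\mathcal C$ *$(n,\Delta,\eta,\beta)$-identifiable* if some segmentation procedure is honest at level $\beta$ and has the following property. Take any sequence of length $n$ and any change point $m$ in it with laws in $\mathcal C$ and spacing at least $\Delta$. With probability at least $1-\beta$, the procedure reports an interval $I\subset(m-\Delta,m+\Delta]$ covering $m$, with an estimate satisfying $|\hat m-m|\le\eta\Delta$.

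**Theorem 3.3 (Main result III: equivalence in every model).** *Let $\Delta$ be an integer, $n\ge3\Delta$, $1/\Delta\le\eta\le\varepsilon/3$ and $0<\beta\le1/8$. Put*
$$K=\frac1\eta+\log\frac n\Delta,\qquad\Lambda=C\varepsilon^{-3}\log(1/\beta).$$

*(i) If $\mathcal N(\Lambda K,\beta/16)\le(1-\varepsilon)\Delta$, then $\mathcal C$ is $(n,\Delta,\eta,\beta)$-identifiable.*

*(ii) If $\mathcal C$ is dominated and $(n,\Delta,\eta,\beta)$-identifiable, and $\Delta\ge24\varepsilon^{-2}\log(1/\beta)$, then*
$$\mathcal N(\varepsilon K/96,\,8\beta)\le(1+\varepsilon)\Delta.$$

The first corollary removes the constants from the level. The second removes them from the sample size.

**Corollary 3.4 (Minimax spacing).** *Let $\mathcal C$ be dominated, $n\ge3\Delta$ and $1/\Delta\le\eta\le1/500$. Then $\mathcal C$ is $(n,\Delta,\eta,1/80)$-identifiable if $\Delta\ge C\mathcal N(K,1/10)$, and it is not if $\Delta<c\,\mathcal N(K,1/10)$.*

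**Corollary 3.5 (No gap between testing and localization).** *Let $\mathcal C_j$ be dominated models, $r_j\to\infty$ and $4\le n_j/r_j=O(1)$. The following are equivalent.*

*(a) For some sample sizes $(1+o(1))r_j$, there are two-sample tests for $\mathcal C_j$ whose worst-case errors of both types tend to zero.*

*(b) For some $\Delta_j=(1+o(1))r_j$, $\eta_j\to0$ and $\beta_j\to0$, the model $\mathcal C_j$ is $(n_j,\Delta_j,\eta_j,\beta_j)$-identifiable.*

**Remark 3 (Comments on the two terms of $K$).** The term $\log(n/\Delta)$ pays for searching the sequence, and $1/\eta$ pays for precision. The second term is not a consequence of honesty. Step 1 of the proof of part (ii) needs only a point estimator for a single change in a sequence of length at most $(2+\varepsilon)\Delta$, and it needs no domination. The constants multiplying the two terms are not sharp. ∎

### 3.4. High-dimensional mean vectors under arbitrary dependence

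Consider model (1). Let $\mathcal A$ consist of the sets $\{x:x_j\le t\}$ and their complements. Given empirical laws $\hat P$ and $\hat Q$, the *threshold learner* finds a set $\hat A\in\mathcal A$ maximizing $(\hat P-\hat Q)(A)$. It returns $g=\hat H\mathbf 1_{\hat A}/256$, where $\hat H$ is the maximum. Let $\mathcal G(\delta_*)$ be the model of all pairs $(N(\mu,\sigma^2I_p),N(\mu+\delta,\sigma^2I_p))$ with $|\delta|_\infty=\delta_*$.

**Theorem 3.6 (Main result IV: optimal identification of mean shifts).** *Let $m$ be a change point in (1) with jump $\delta$ and spacing at least $\Delta$, and let $x\ge1$.*

*(i) Suppose that $\sigma_j^2=\operatorname{Var}(\xi_{1j})\in(0,\infty)$, and put $\rho=\min\{1,\max_j|\delta_j|/\sigma_j\}$. Algorithm 1 with the threshold learner and $\varepsilon=1/2$ runs in polynomial time. If $\Delta\rho^2\ge C\log\{pn/(\alpha\Delta)\}$, then with probability at least $1-2\alpha-5e^{-x}$ it reports an interval $I$ covering $m$ with*
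$$|\hat m-m|\le\frac{Cx}{\rho^2},\qquad|I|\le\frac{C\{x+\log(2\nu/\alpha)\}}{\rho^2}.$$

*(ii) If $\mathcal G(\delta_*)$ is $(n,\Delta,\eta,1/80)$-identifiable, with $n\ge3\Delta$ and $1/\Delta\le\eta\le1/500$, then*
$$\Delta\delta_*^2\ge c\,\sigma^2\{\log(pn/\Delta)+1/\eta\}.$$

*(iii) Fix $a\in(0,4)$ and $\alpha$. Let $p,\Delta\to\infty$ with $n\ge3\Delta$, $\log(n/\Delta)=o(\log p)$ and $\delta_*=|\delta|_\infty=o(\sigma)$.*

- *Suppose that $\mathbb Ee^{t\xi_{1j}}\le e^{\sigma^2t^2/2}$ for all $t$ and $j$, with $\sigma$ known. If $\Delta\delta_*^2\ge(4+a)\sigma^2\log p$, then a procedure that is honest at level $\alpha$ covers $m$ and has $|\hat m-m|\le C_ax\sigma^2/\delta_*^2$ with probability at least $1-2\alpha-5e^{-x}-o(1)$. Here $C_a$ depends only on $a$.*
- *If $\Delta\delta_*^2\le(4-a)\sigma^2\log p$ and $\eta\to0$, then eventually $\mathcal G(\delta_*)$ is not $(n,\Delta,\eta,1/10)$-identifiable.*

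In part (i), the error involves neither $n$ nor $p$, and it depends on the largest standardized coordinate of the jump. Spacings of logarithmic size are allowed. Part (iii) shows that the achievable error falls from order $\Delta$ to the one-dimensional rate as $\Delta\delta_*^2$ crosses $4\sigma^2\log p$.

# Supplementary Material

## A. Further discussions

**Remark 4 (Comparison with binary segmentation).** Binary segmentation cannot replace Algorithm 1. In fact, it can fail in part of the range $\Theta>3/4$ stated in Main result V of Yu and Chen (2021), whose proof takes its splitting step from Fryzlewicz (2014).

Let $p=3$, $\xi_i\sim N(0,I_3)$ and $\Delta=\lceil n^\Theta\rceil$ with $3/4<\Theta<4/5$. Put $m_l=\lfloor n/2\rfloor+(l-2)\Delta$ for $l=1,\dots,4$. Let the first coordinate have mean $1$ on $(m_1,m_2]$ and $-1$ on $(m_3,m_4]$, and let all other means vanish. The CUSUM statistic of this coordinate is
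$$Z(s)=\sqrt{\frac n{s(n-s)}}\,\Big\{F(s)+W_s-\frac snW_n\Big\},$$
where $W$ is a Gaussian random walk and $F$ is a trapezoid equal to $\Delta$ on $[m_2,m_3]$.

The signal has order $\Delta/\sqrt n$, while the noise CUSUMs and the bootstrap critical value are $O_{\mathbb P}(\log n)$. So, with probability tending to one, the test rejects and the first split maximizes $Z$ over $[m_1,m_4]$. Uniformly on that range,
$$\tfrac12\sqrt n\,Z(s)=F(s)+W_s-\frac{m_2}nW_n+O_{\mathbb P}\Big(\frac{\Delta^3}{n^2}+\frac\Delta{\sqrt n}\Big).$$
The remainder is $o_{\mathbb P}(\sqrt\Delta)$ because $\Theta<4/5$. Outside $[m_2,m_3]$, the function $F$ decreases with slope one. Hence the split, centered at $m_2$ and divided by $\Delta$, converges in law to the maximizer of a Brownian motion on $[0,1]$, which has the arcsine law. The first reported point is therefore at a distance of order $\Delta$ from every change point, whereas the stated error bound $n^2\log^4(np)/\Delta^2$ is $o(\Delta)$. In the same example, Theorem 3.6(i) gives errors of constant order. ∎

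## B. Proof of main results in Section 3

We use the inequality $e^y\le1+y+\frac34y^2$ for $|y|\le1$. We also use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $1/u$ with probability at most $u$.

**Lemma B.1 (Exponential moments).** *If $|D|\le1/128$ and $1\le a\le7$, then*
$$\mathbb Ee^{h_a(D)}\le e^{\mathbb Eh_{a-1}(D)},\qquad\mathbb Ee^{-h_a(D)}\le e^{-\mathbb Eh_{a+1}(D)}.$$

### B.1. Proof of Theorem 3.1

There are at most $T/d$ windows of scale $d$, and their scales satisfy $d\le T/(2b+2)$. Consecutive scales have ratio at least $1+1/b$. Hence $\sum_v\omega_v\le\sum_dd/T\le1/2$.

For a fixed score $g$, write $\Gamma_a^{s,j}(g)=\mathbb Eh_a\{D^{(1)}_{s,j}(g)\}$. This is nonpositive if the two observations involved have the same law. Let $\mathcal E$ be the event that, for all windows $v=(s,d)$ and $w$, with $\lambda=\lambda(v,w)$,
$$\sum_{d<j\le2d}\Gamma_7^{s,j}(g_w)-\lambda\le S(v,w)\le\sum_{d<j\le2d}\Gamma_5^{s,j}(g_w)+\lambda,\tag{6}$$
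$$\sum_{2d<j\le3d}\Gamma_5^{s,j}(g_w)-\lambda\le S'(v,w)\le\sum_{2d<j\le3d}\Gamma_3^{s,j}(g_w)+\lambda.\tag{7}$$
The scores are independent of fold 1. By Lemma B.1 and Markov's inequality, each of the four inequalities fails with probability at most $\alpha\omega_v\omega_w/2$. Thus $\mathbb P(\mathcal E^c)\le\alpha/2$.

If the core of $v$ covers no change point, then (6) gives $S(v,w)\le\lambda(v,w)$ for every $w$. So on $\mathcal E$ the core of every kept window covers a change point, and $\hat\nu\le\nu$.

Next, condition on everything except fold 3, and fix a kept window. Let $t_0$ be the largest $t\in\{0,\dots,d\}$ such that $(b(\hat\tau-t),b(\hat\tau+t)]$ covers no change point. For $j\le t_0$, the variable $D^{(3)}_{\hat\tau,j}(\hat g)$ has mean zero. By Lemma B.1, the exponential of the sum in Step 5 is a supermartingale up to time $t_0$. Hence $\mathbb P(\hat t\le t_0)\le\alpha/(2\hat\nu)$.

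Let $\mathcal H$ be the event that $\mathcal E$ holds and no kept window has $\hat t\le t_0$. Then $\mathbb P(\mathcal H)\ge1-\alpha$, and on $\mathcal H$ every reported interval covers a change point. The intervals are disjoint because each lies in its own span. ∎

### B.2. Proof of Theorem 3.2

The proof combines two lemmas. The first is the key step.

**Lemma B.2 (A small $p$-value gives a good score).** *Let $M=bk$ and $r=(b-2)k$. Suppose that $\mathsf p_r$ is valid for $R=(P+Q)/2$ and that $(P^r\otimes Q^r)(\mathsf p_r\le e^{-K})\ge1-\beta$ with $\beta<1/2$. Then $K\le2.1r$, and under $P^M\otimes Q^M$ the score (3) satisfies*
$$\mathbb P\Big\{\Gamma_8(g)\ge\frac K{4096M}\Big\}\ge1-2\beta-10\exp\Big(-\frac K{1024b^2}\Big).$$
*The bound $K\le2.1r$ holds for every $r\ge1$ satisfying these two hypotheses on $\mathsf p_r$.*

For $\Delta\ge b^2(b+2)$, let $d_*$ be the largest scale not exceeding $D_0=\Delta/\{b(b+2)\}$. The next scale exceeds $D_0\ge b$, so $(1+1/b)d_*>D_0-1\ge(1-1/b)D_0$. Therefore
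$$\frac\Delta{2b^2}\le\Big(1-\frac2b\Big)D_0\le d_*\le D_0.\tag{8}$$

**Lemma B.3 (A good score locates the change).** *Let $m$ be a change point with laws $(P,Q)$ and spacing at least $\Delta\ge b^2(b+2)$. Put $M=b(b-3)d_*$. Suppose that under $P^M\otimes Q^M$ the learner attains $\Gamma_8(g)\ge q$ with probability at least $1-\beta_0$, where*
$$q\Delta\ge40b^2\log\frac{4bn}{\alpha\Delta}.\tag{9}$$
*Let $x\ge1$. Outside an event of probability $\beta_0+5e^{-x}$, the event $\mathcal H$ implies that $m$ is covered by a reported interval $I\subset(m-\Delta,m+\Delta]$ with*
$$|\hat m-m|\le Cbx/q,\qquad|I|\le Cb\{x+\log(2\nu/\alpha)\}/q.$$

*Proof of Theorem 3.2.* We may assume $\beta<1/2$. Fix $m\in\mathcal M$ and drop the subscript $m$. Note that $n\ge2\Delta$ and $b\le10/\varepsilon$. Taking $r=\Delta$ in the bound $K\le2.1r$ and using (4) gives $\Delta\ge b^2(b+2)$.

At scale $d_*$, the learner uses $k=(b-3)d_*$, $M\le\Delta$ and $r=(b-2)(b-3)d_*$. By (8),
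$$\Delta\ge r\ge\Big(1-\frac2b\Big)^2\frac{b-3}{b+2}\Delta\ge\Big(1-\frac9b\Big)\Delta\ge(1-\varepsilon)\Delta.$$
So Lemma B.2 applies. By (4), it gives the hypothesis of Lemma B.3 with $q=K/(4096\Delta)$ and $\beta_0=2\beta+\alpha\Delta/n$, and (9) holds. Lemma B.3 then yields (5). Finally, take a union bound over $m\in\mathcal M$, using $\sum_m\Delta_m\le n$ and $\mathbb P(\mathcal H^c)\le\alpha$. ∎

### B.3. Proof of Theorem 3.3

*Part (i).* Let $\varphi$, with values in $[0,1]$, be a test attaining $r_0=\mathcal N(\Lambda K,\beta/16)$. For $r\ge r_0$, apply it to the first $r_0$ observations of each sample. Set $\mathsf p_r=2e^{-\Lambda K}$ if $\varphi\ge1/2$, and set $\mathsf p_r=1$ otherwise or if $r<r_0$. By Markov's inequality, $\mathsf p_r$ is valid for every law. For $r\ge r_0$, it is at most $e^{-\Lambda K/2}$ with probability at least $1-\beta/8$ under every pair in $\mathcal C$.

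Apply Theorem 3.2 to a single change point, with $\alpha=\beta/8$, $K_m=\Lambda K/2$ and $x=\log(40/\beta)$. If the constant in $\Lambda$ is large enough, then (4) holds and the error in (5) is at most $\Delta/K\le\eta\Delta$. The failure probability is at most $\beta/4+\beta/4+\beta/8$.

*Part (ii).* Take a procedure as in the definition of identifiability. We build two tests, each with samples of size at most $(1+\varepsilon)\Delta$. Whenever a sequence is shorter than $n$, we complete it with copies of a fixed point of $\mathcal X$.

*Step 1: a test of level $e^{-\varepsilon/(48\eta)}$.* Put $h=\lfloor2\eta\Delta\rfloor+1\le3\eta\Delta$ and $B=\lfloor\varepsilon/(3\eta)\rfloor\ge\varepsilon/(6\eta)$. Split each of the two samples into a reference part of size $\Delta$ and $B$ batches of size $h$. This uses $\Delta+Bh\le(1+\varepsilon)\Delta$ observations from each.

For $j=1,\dots,B$, choose one of the two samples by a fair coin. Run the procedure on the first reference part, followed by batch $j$ of the chosen sample, followed by the second reference part. If exactly one reported interval lies in $(0,2\Delta+h]$ and its estimate exceeds $\Delta+h/2$, guess that the first sample was chosen. Otherwise guess the second. Reject if at most $B/4$ guesses are wrong.

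If the samples have a common law, the guesses are independent of the coins. The number of wrong guesses is then binomial $(B,1/2)$, so the level is at most $e^{-B/8}\le e^{-\varepsilon/(48\eta)}$.

Under $(P,Q)\in\mathcal C$, the only change point covered by $(0,2\Delta+h]$ is $\Delta+h$ or $\Delta$, according to the coin. Its spacing is at least $\Delta$. With probability at least $1-2\beta$, it is identified and all reported intervals cover change points. By disjointness, exactly one of them then lies in $(0,2\Delta+h]$. Since $h>2\eta\Delta$, the guess is correct. By Markov's inequality, the type II error is at most $8\beta$.

*Step 2: a test of level $4\Delta/n$.* Now put $B=\lfloor n/(2\Delta)\rfloor\ge n/(4\Delta)$, $u=\lfloor\varepsilon\Delta/2\rfloor\ge\varepsilon\Delta/4$ and $N=2\Delta+2u$. Call $\ell\in\{\pm1\}^N$ *balanced* if each sign occurs at least $\Delta$ times, and hence at most $\Delta+2u$ times. By Hoeffding's inequality, fair signs are unbalanced with probability at most $2e^{-\varepsilon^2\Delta/24}\le2\beta$.

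Let $\mu_{P,Q}$ be the law of a labelled point whose label is a fair sign and whose value has law $P$ given $+1$ and $Q$ given $-1$. Let $\Phi$ be the set of measurable functions $\psi(x,\ell)\in[0,1]$ on $\mathcal X^N\times\{\pm1\}^N$ that vanish for unbalanced $\ell$ and satisfy
$$2^{-N}\sum_\ell\psi(x,\ell)\le1/B\quad\text{for all }x.\tag{10}$$
We claim that for every finitely supported prior $\pi$ on $\mathcal C$, some $\psi\in\Phi$ has $\pi$-average power $\mu_{P,Q}^N\psi$ at least $1-5\beta$.

To prove this, divide the sequence into $B$ slots of length $2\Delta$. A *filler* is obtained by drawing $(P,Q)\sim\pi$ and then $2\Delta$ i.i.d. observations from $(P+Q)/2$. A slot is *flagged* if it contains a reported interval. Suppose all slots hold independent fillers. Then no slot covers a change point, so by honesty some slot is flagged with probability at most $\beta$. Hence there is a slot $j$ that is the only flagged one with probability at most $\beta/B$.

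Let $\varphi(y,y')$ be the probability that slot $j$ is the only flagged slot when it holds $(y,y')\in\mathcal X^\Delta\times\mathcal X^\Delta$ and the other slots hold independent fillers. Under $P^\Delta\otimes Q^\Delta$ with $(P,Q)\in\mathcal C$, the middle of slot $j$ is a change point with spacing at least $\Delta$. So $\mathbb E\varphi\ge1-2\beta$.

For balanced $\ell$, let $\psi_0(x,\ell)$ be $\varphi$ evaluated at the first $\Delta$ points of each label. Set $\psi_0=0$ otherwise. Then $\mu_{P,Q}^N\psi_0\ge1-4\beta$. Put $a(x)=2^{-N}\sum_\ell\psi_0(x,\ell)$. Under $\mu_{P,Q}^N$ the unlabelled points are i.i.d. from $(P+Q)/2$, so the $\pi$-average of $\mathbb Ea$ is at most $\beta/B$. By Markov's inequality, $\psi=\psi_0\mathbf 1\{a\le1/B\}$ proves the claim.

By domination, $\Phi$ is a convex weak\*-compact subset of an $L^\infty$ space, and each power is a weak\*-continuous linear functional on it. The minimax theorem of Fan (1953) allows the maximum over $\Phi$ and the infimum over $\pi$ to be exchanged. So a single $\psi$ has power at least $1-5\beta$ for every pair in $\mathcal C$. Setting it to zero on a null set if necessary, we may assume that (10) holds everywhere.

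Given two samples of size $\Delta+2u$, draw $N$ fair signs. If they are balanced, form a labelled sample as in Section 2.2 and reject with probability $\psi$. Otherwise accept. The power is at least $1-5\beta$. Under a common law the points are independent of the signs, so the level is at most $1/B\le4\Delta/n$ by (10).

*Step 3: conclusion.* If $1/\eta\ge\log(n/\Delta)$, the first test has level at most $e^{-\varepsilon K/96}$. Otherwise $\log(n/\Delta)>1/\eta\ge6$, and the second test has level at most $e^{-3K/8}$. ∎

*Proof of Corollary 3.4.* For $K\ge1$ and an integer $J\ge1$,
$$\mathcal N(JK,e^{-J})\le23J\,\mathcal N(K,1/10).\tag{11}$$
Indeed, run $23J$ independent copies of a test and reject if at least three quarters of them reject. The Kullback–Leibler divergence of Bernoulli$(3/4)$ from Bernoulli$(e^{-K})$ is at least $3K/4-0.57\ge K/6$. So Chernoff's bound gives level at most $e^{-JK}$. Hoeffding's inequality gives type II error at most $\exp\{-46J(0.15)^2\}\le e^{-J}$.

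Now take $\varepsilon=1/2$ and $\beta=1/80$ in Theorem 3.3. Sufficiency follows from part (i) and (11) with $J=\lceil\max(\Lambda,8)\rceil$. For necessity, $\Delta\ge500\ge96\log80$, so part (ii) gives $\mathcal N(K/192,1/10)\le3\Delta/2$. Since $K/192\ge1$, we can apply (11) with $J=192$. ∎

*Proof of Corollary 3.5.* Suppose (a) holds with sample sizes $r_j'$ and levels $e^{-K_j}$, where $K_j\to\infty$. Let $\varepsilon_j,\beta_j,\eta_j$ tend to zero slowly enough, with $\eta_j\le\varepsilon_j/3$, and put $\Delta_j=\lceil r_j'/(1-\varepsilon_j)\rceil$. Since $\log(n_j/\Delta_j)$ is bounded, Theorem 3.3(i) applies for large $j$.

Suppose (b) holds. Identifiability is preserved when $\eta_j$ and $\beta_j$ are increased, so we may assume $\eta_j\ge1/\Delta_j$ and $\log(1/\beta_j)=o(\Delta_j)$. Choose $\varepsilon_j\to0$ so slowly that $\varepsilon_j/\eta_j\to\infty$ and $\Delta_j\ge24\varepsilon_j^{-2}\log(1/\beta_j)$. Then apply Theorem 3.3(ii). ∎

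### B.4. Proof of Theorem 3.6

*Part (i).* Let $H=\sup_{A\in\mathcal A}(P-Q)(A)$. By Chebyshev's inequality, $\xi_{1j}$ lies in an interval of length $4\sigma_j$ with probability at least $3/4$. If $\delta_j\ne0$, this interval is covered by at most $4\sigma_j/|\delta_j|+1$ half-open intervals of length $|\delta_j|$. The probability of any of them is a difference between the $j$th marginal distribution functions of $P$ and $Q$. Hence $H\ge3\rho/20$.

The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) bounds by $2e^{-2Mt^2}$ the probability that an empirical distribution function of $M$ observations deviates by more than $t$. So, except with probability $4p\exp(-MH^2/128)$,
$$\sup_{A\in\mathcal A}|(\hat P-\hat Q)(A)-(P-Q)(A)|\le H/8.$$
On this event, $\hat H\ge7H/8$ and $(P-Q)(\hat A)\ge6\hat H/7$. Therefore
$$\Gamma_8(g)\ge\frac{\hat H^2}{256}\Big(\frac67-\frac1{32}\Big)\ge\frac{H^2}{500}.$$
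Here $b=18$ and $M\ge\Delta/2$. The assumption on $\Delta\rho^2$ allows us to apply Lemma B.3 with $q=c\rho^2$ and $\beta_0=\alpha$. The learner only sorts the coordinates, so the running time is polynomial.

*Part (ii).* Consider testing $N(0,\sigma^2I_p)$ for both samples against the pairs with means $-\delta/2$ and $\delta/2$, where $\delta$ is $\delta_*$ times a uniformly chosen coordinate vector. With samples of size $r$, the likelihood ratio is
$$L=\frac1p\sum_{j=1}^pe^{\theta W_j-\theta^2/2},\qquad\theta^2=\frac{r\delta_*^2}{2\sigma^2},\tag{12}$$
where the $W_j$ are i.i.d. $N(0,1)$ under the null. By the Cauchy–Schwarz inequality, a test with level $e^{-K}$ and power $0.9$ forces
$$0.81e^K\le\mathbb EL^2\le1+e^{\theta^2}/p.$$
For $K\ge1$, this gives $\theta^2\ge\log p+K-1$. Corollary 3.4 completes the proof.

*Part (iii).* Choose $\varepsilon$ so that $(1-\varepsilon)^3/\{4(1+\varepsilon)\}>1/(4+a)$. Use the $\ell^\infty$ CUSUM $p$-value
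$$\mathsf p_r=\min\Big[1,\;2p\exp\Big\{-\frac{r|\bar U-\bar V|_\infty^2}{4(1+\varepsilon)\sigma^2}\Big\}\Big].$$
Under $(P+Q)/2$, each coordinate is sub-Gaussian with variance proxy $\sigma^2+\delta_*^2/4$, which is eventually at most $(1+\varepsilon)\sigma^2$. So $\mathsf p_r$ is valid for this law by a union bound.

Under $P^r\otimes Q^r$ with $r\ge(1-\varepsilon)\Delta$, we have $|\bar U-\bar V|_\infty\ge(1-\varepsilon)\delta_*$ except with probability $\exp\{-r\varepsilon^2\delta_*^2/(4\sigma^2)\}=o(1)$. On this event, for large $p$,
$$-\log\mathsf p_r\ge c_a\Delta\delta_*^2/\sigma^2=:K_m,$$
with $c_a>0$ depending only on $a$. Since $K_m\ge4c_a\log p$, condition (4) eventually holds, and Theorems 3.1 and 3.2 give the first claim.

For the second claim, we may assume $\eta\ge1/\Delta$. Choose $\varepsilon$ and $\gamma\in(0,1)$ with $(1+\gamma)(1+\varepsilon)(1-a/4)<1$. Identifiability and Theorem 3.3(ii) would give tests with $r\le(1+\varepsilon)\Delta$, level $o(1)$ and power at least $0.2$. The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum_jY_j|^{1+\gamma}\le2\sum_j\mathbb E|Y_j|^{1+\gamma}$ for independent centered $Y_j$. Applied to (12), it gives
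$$\mathbb E|L-1|^{1+\gamma}\le Cp^{-\gamma}e^{\gamma(1+\gamma)\theta^2/2}\to0.$$
So the average power exceeds the level by $o(1)$, a contradiction. ∎

## C. Proof of auxiliary lemmas

*Proof of Lemma B.1.* We have $|h_a(D)|\le\frac{17}{16}|D|\le1$ and $\frac34(\frac{17}{16})^2\le1$. Hence $e^{\pm h_a(D)}\le1\pm h_a(D)+D^2$. Take expectations and use $1+y\le e^y$. ∎

*Proof of Lemma B.2.* Since $P^r\otimes Q^r\le4^rR^{2r}$, we have $1/2\le4^re^{-K}$, and so $K\le2.1r$. We may assume $K\ge6$, since the probability bound is otherwise void.

Extend the two samples to infinite i.i.d. sequences. Then $Z_1,\dots,Z_{N+k}$ are i.i.d., and their unlabelled parts have law $R$. The learner agrees with this idealized version unless one sign occurs more than $M$ times. By Hoeffding's inequality, this has probability at most $2e^{-k/b}$.

*Step 1: a deterministic leave-one-out inequality.* Fix $t>N$ and $z=(z_1,\dots,z_t)$. Put $a_t(z)=A_z(\emptyset)$, which does not depend on the labels. Let $\gamma(S,i)$ denote the ratio inside (2), with $S$ in place of $S_i$. Since $A_z(S)=\{A_z^+(S,i)+A_z^-(S,i)\}/2$,
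$$\frac{A_z(S\cup\{i\})}{A_z(S)}=1+\ell_i\gamma(S,i).$$
Along any ordering of $[t]$, these ratios multiply to $e_t(z)/a_t(z)$. Take logarithms, average over orderings, and apply Jensen's inequality. With $w_i=\ell_iG_t(x_i;z_{-i})$, and using $\log(1+w)\le w-w^2/4$ on $(-1,1]$, we get
$$\sum_{i=1}^t\Big(w_i-\frac{w_i^2}4\Big)\ge\sum_{i=1}^t\log(1+w_i)\ge\log\frac{e_t(z)}{a_t(z)}.\tag{13}$$

*Step 2: the right side of (13) is large for all $t$.* Let $\mathcal G_t$ be the $\sigma$-field of events determined by $Z_1,\dots,Z_{N+k}$ that are invariant under permutations of the first $t$ points. These $\sigma$-fields decrease in $t$, and conditioning on $\mathcal G_t$ averages over such permutations.

Let $f_t$ be the fraction of ordered $N$-tuples from $Z_1,\dots,Z_t$ on which $e<e^{K/2}$. Both $f_t$ and $a_t=a_t(Z_1,\dots,Z_t)$ are $U$-statistics, and hence reverse martingales for $(\mathcal G_t)$. Among $N$ fair signs, one of the two occurs fewer than $r$ times with probability at most $2e^{-k/(4b)}$. So $\mathbb Ef_t\le\beta+2e^{-k/(4b)}$.

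The statistic $a_t$ averages over the labels, and the unlabelled points are i.i.d. from $R$. Validity for $R$ therefore gives $\mathbb Ea_t\le\int_0^1y^{-1/2}dy=2$.

By Doob's maximal inequality, except with probability $2\beta+4e^{-k/(4b)}+2e^{-K/4}$, we have $f_t\le1/2$ and $a_t\le e^{K/4}$ for all $N<t\le N+k$. On that event,
$$\log(e_t/a_t)\ge K/4-\log2\ge K/8.\tag{14}$$

*Step 3: from leave-one-out gain to gain on new data.* Let $g_t=G_t(\cdot\,;Z_1,\dots,Z_{t-1})$, and let $W_t$ be $L_t$ times the value of $g_t$ at the unlabelled part of $Z_t$. Then $W_t$ is $\mathcal G_{t-1}$-measurable, and $\mathbb E(W_t-W_t^2/4\mid\mathcal G_t)$ is the left side of (13) divided by $t$. All sums below run over $N<t\le N+k$. Since $t\le2M=2bk$, on the event (14) we have
$$\sum_t\mathbb E(W_t-W_t^2/4\mid\mathcal G_t)\ge\frac K{16b}.\tag{15}$$

Put $Y_t=W_t-W_t^2/8$, so that $Y_t^2\le\frac{81}{64}W_t^2$. Let $\mathcal F_t=\sigma(Z_1,\dots,Z_t)$. From $e^y\le1+y+y^2$ for $|y|\le1$,
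$$\mathbb E(e^{-Y_t/11}\mid\mathcal G_t)\le\exp\Big\{-\tfrac1{11}\mathbb E(W_t-W_t^2/4\mid\mathcal G_t)\Big\},$$
$$\mathbb E(e^{Y_t/21}\mid\mathcal F_{t-1})\le\exp\Big\{\tfrac1{21}\mathbb E(W_t-W_t^2/16\mid\mathcal F_{t-1})\Big\}.$$
Here we used $81/(64\cdot11)\le1/8$ and $81/(64\cdot21)\le1/16$. Iterate the first bound backwards in time and the second forwards, and apply Markov's inequality. For $y>0$, except with probability $2e^{-y}$,
$$\sum_t\mathbb E(W_t-W_t^2/16\mid\mathcal F_{t-1})\ge\sum_tY_t-21y\ge\sum_t\mathbb E(W_t-W_t^2/4\mid\mathcal G_t)-32y.$$
Take $y=K/(1024b)$. By (15), the left side is then at least $K/(32b)$.

The left side equals $\sum_tJ(g_t)$, where
$$J(f)=\tfrac12(Pf-Qf)-\tfrac1{32}(Pf^2+Qf^2).$$
This functional is concave. Hence $\bar g=k^{-1}\sum_tg_t$ satisfies $J(\bar g)\ge K/(32M)$. Since $g=\bar g/256$ and $\mathbb E\{\bar g(U)-\bar g(V)\}^2\le2(P\bar g^2+Q\bar g^2)$,
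$$\Gamma_8(g)\ge\frac{2J(\bar g)}{256}\ge\frac K{4096M}.$$
Finally, $K\le2.1bk$ shows that each exponential in the failure probabilities is at most $\exp\{-K/(1024b^2)\}$. Their coefficients sum to $10$. ∎

*Proof of Lemma B.3.* Let $s_*$ be the multiple of $d_*$ with $bs_*\le m<b(s_*+d_*)$, and put $v_*=(s_*,d_*)$. Since $b(b+2)d_*\le\Delta$, this is a window, and its two training samples lie in $(m-\Delta,m]$ and $(m,m+\Delta]$. So $\Gamma_8(g_{v_*})\ge q$ except with probability $\beta_0$.

We condition on the scores and on fold 1, and assume that this inequality and $\mathcal E$ both hold. Gains without superscripts refer to $(P,Q)$.

*Step 1: detection.* By (8) and (9), $d_*q\ge5\lambda(v_*,v_*)$. All pairs in $S(v_*,v_*)$ have laws $(P,Q)$, so (6) shows that $v_*$ is significant. Hence some kept window $v=(s,d)$, possibly $v_*$ itself, has $d\le d_*$ and a span meeting that of $v_*$. Its span lies in
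$$(m-10bd_*,m+9bd_*]\subset(m-\Delta,m+\Delta].$$
Its core covers a change point, which must be $m$. So all pairs in $S'(v,\cdot)$ have laws $(P,Q)$, and each pair in $S(v,\cdot)$ has laws $(P,Q)$ or two equal laws.

*Step 2: selection.* Put $\lambda_v=\log\{2/(\alpha\omega_v)\}$ and $\Xi=\max_w\{S'(v,w)-\lambda(v,w)\}$. Let $w_0$ witness the significance of $v$. By (6), $d\,\Gamma_5(g_{w_0})\ge3\lambda(v,w_0)$. Then (7) gives $\Xi\ge\lambda(v,w_0)\ge\lambda_v$.

Since $d\le d_*$, we have $\lambda(v,v_*)\le2\lambda_v$. Using (7) again,
$$\Xi\ge dq-4\lambda_v\ge dq-4\Xi.$$
The upper bound in (7) now yields $d\,\Gamma_3(\hat g)\ge\Xi\ge dq/5$. With $\kappa=P\hat g-Q\hat g$, it follows that
$$\frac q5\le\kappa\le\frac1{128},\qquad\operatorname{Var}_P\hat g+\operatorname{Var}_Q\hat g\le\mathbb E\{\hat g(U)-\hat g(V)\}^2\le\frac\kappa3.\tag{16}$$

*Step 3: location.* Within the span of $v$, fold $a$ has law $P$ up to an index $\tau_a\in\{\lfloor m/b\rfloor,\lceil m/b\rceil\}$ and law $Q$ afterwards. Moreover, $s-2d\le\tau_a\le s+2d$.

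Let $W_i=\hat g(Y_i^{(2)})-\mathbb E\hat g(Y_i^{(2)})$. By (16), $\mathbb Ee^{\pm W_i/2}\le e^{\kappa/16}$. So $\bar c$ is within $\kappa/4$ of $(P\hat g+Q\hat g)/2$, except with probability $2e^{-d\kappa/8}$.

Suppose that it is, and that $\hat\tau\ge\tau_2+y$ for some $y>0$. Maximality of $\hat\tau$ gives some $t\ge y$ with $\sum_{\tau_2<i\le\tau_2+t}W_i\ge t\kappa/4$. The supermartingale
$$\exp\Big(\tfrac12\sum_{\tau_2<i\le\tau_2+t}W_i-\frac{t\kappa}{16}\Big)$$
then reaches $e^{y\kappa/16}$, which has probability at most $e^{-y\kappa/16}$. The case $\hat\tau\le\tau_2-y$ is symmetric. Since $|\hat\tau-\tau_2|\le4d$ always,
$$\mathbb P(|\hat\tau-\tau_2|\ge y)\le4e^{-y\kappa/32}\quad\text{for all }y>0.$$
Thus, except with probability $4e^{-x}$,
$$|\hat m-m|\le33bx/\kappa,\qquad y_0:=|\hat\tau-\tau_3|\le33x/\kappa.$$

*Step 4: confirmation.* Condition also on fold 2. For $j\le y_0$, the two observations in $D_j=D^{(3)}_{\hat\tau,j}(\hat g)$ have the same law, and (16) gives $\mathbb Eh_2(D_j)\ge-4\kappa/3$. For $y_0<j\le d$, they have laws $(P,Q)$, and $\mathbb Eh_2(D_j)\ge\kappa/3$. By Lemma B.1, for $y_0\le t\le d$,
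$$\mathbb E\exp\Big\{-\sum_{j\le t}h_1(D_j)\Big\}\le\exp\Big(\frac{5\kappa y_0-\kappa t}3\Big).$$
Put $t_1=\lceil5y_0+3\{x+\log(2\hat\nu/\alpha)\}/\kappa\rceil$. If $t_1\le d$, then $\hat t\le t_1$ except with probability $e^{-x}$. If $t_1>d$, the reported interval has length at most $4bd<4bt_1$. In both cases,
$$|I|\le4bt_1\le Cb\{x+\log(2\nu/\alpha)\}/q,$$
because $\hat\nu\le\nu$ on $\mathcal E$ and $\kappa\ge q/5$. The interval $I$ lies in the span of $v$. On $\mathcal H$ it covers a change point, which must be $m$. ∎
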